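\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Semigroup-fication of Galton--Watson processes]{Semigroup-fication of critical Galton--Watson processes and the local limit theorem with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(Z_n)$ be a critical Galton--Watson process whose survival probabilities satisfy $q_{2n}\geq cq_n$. We show that the continuous-time branching process with the same offspring law is a semigroup-fication of $(Z_n)$ in a strong sense: the size-biased laws at time $n$ are at distance $O(n^{-\varepsilon})$ in total variation, uniformly in the initial population. The proof rests on the shape of a Koenigs domain and on a localization argument. As an application, we prove the local limit theorem for every offspring law covered by Slack's integral limit theorem, with no further hypothesis. We also find the asymptotics of the stationary measure and of the Green function. For a fixed initial population, the expected formula for the Green function always holds when Slack's index exceeds $1/2$ and can fail below $1/2$. We give a necessary and sufficient condition for it.
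\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Studying a Galton--Watson process amounts to iterating one holomorphic self-map of the unit disc $\D$, the generating function of the offspring law. The classical theory is presented in \cite{AN}, and the theory of continuous semigroups of self-maps of $\D$ in \cite{BCD}.

Let $\xi$ be the number of children of one individual, let $p_k:=\PP(\xi=k)$ and $f(z):=\sum p_kz^k$, and let $f_n$ be the $n$-th iterate of $f$. The transition probabilities of the process $(Z_n)$ are given by $\sum_jP_n(k,j)z^j=f_n(z)^k$. Unless otherwise stated, $Z_0=1$. We always assume that the process is {\sl critical}, that is, $\E\xi=1$ and $p_1<1$, and that $\gcd\{k:p_k>0\}=1$. The last condition is a normalization: if the greatest common divisor is $d$, then $(Z_n/d)_{n\geq1}$ is a critical process which satisfies it. We write
\[
q_n:=\PP(Z_n>0),\qquad \pi_j:=\lim_{n\to\infty}\frac{P_n(1,j)}{q_n-q_{n+1}},\qquad G(k,j):=\sum_{n\geq1}P_n(k,j)
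\]
for $j,k\geq1$. The limits $\pi_j$ exist and form the {\sl stationary measure}, which is unique up to a factor (see \cite{AN,Pa}), and $G$ is the {\sl Green function}.

If $\xi$ has finite variance $\sigma^2$, the law of $q_nZ_n$ given $Z_n>0$ tends to the exponential law. In 1966 Kesten, Ney and Spitzer \cite{KNS} obtained the local statements
\begin{equation}\label{Eq:KNS}
P_n(1,j)\sim q_n^2e^{-jq_n},\qquad \pi_j\to\frac2{\sigma^2},\qquad G(k,j)\sim\frac{2k}{\sigma^2j}
\end{equation}
as $j\to\infty$, with $jq_n$ bounded and $k$ fixed, in part under the extra hypothesis $\sum p_kk^2\log k<\infty$. Forty years later, Nagaev and Vakhtel \cite{NV} proved the local limit theorem assuming only finite variance.

For infinite variance the integral theorem is due to Slack \cite{Sl1}, after work of Zolotarev \cite{Zo} in continuous time. Suppose that
\begin{equation}\label{Eq:Slack}
f(s)=s+(1-s)^{1+\alpha}\ell(1-s),\qquad 0\leq s<1,
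\end{equation}
where $0<\alpha\leq1$ and $\ell$ is slowly varying at $0$. Then
\begin{equation}\label{Eq:qn}
\alpha nq_n^\alpha\ell(q_n)\to1,
\end{equation}
and the law of $q_nZ_n$ given $Z_n>0$ tends to the law with Laplace transform $1-(1+\lambda^{-\alpha})^{-1/\alpha}$. No other offspring law gives a non-degenerate limit \cite{Sl2}. As far as we know, the problem of finding the counterpart of \eqref{Eq:KNS} under \eqref{Eq:Slack} has remained open. The results we are aware of concern either a fixed $j$ or sums over $j$, such as $\pi_1+\dots+\pi_j$ and $\PP(0<Z_n\leq j)$; see \cite{Sl1,Ko,VDK}. In this paper we solve this problem.

The iterates $f_n$ would be easy to describe if $f$ were the time one map of a continuous semigroup of generating functions. This is rarely the case (see Karlin and McGregor \cite{KM}). We get around the difficulty with an idea of Bracci and Roth \cite{BR}. They attach to a univalent self-map of $\D$ a continuous semigroup, its {\sl semigroup-fication}. They compare the two systems far from the boundary of a Koenigs domain which is starlike at infinity, and so transfer results from semigroups to single maps. Christodoulou and Zarvalis \cite{CZ} extended the construction to non-univalent maps.

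We follow this plan with two changes. First, the semigroups of \cite{BR,CZ} need not consist of generating functions, so we use instead the flow $(\phi_t)$ of the vector field $f(z)-z$. It describes the branching process $(X_t)$ in which every individual is replaced, at rate one, by $\xi$ children. Its transition probabilities $P_t^*$ and its Koenigs function $h$ are given by
\[
\sum_jP^*_t(k,j)z^j=\phi_t(z)^k,\qquad h(z)=\int_0^z\frac{dw}{f(w)-w}=:\sum_{j\geq1}\pi_j^*z^j .
\]
The use of this integral as an approximate solution of Abel's equation is classical, in parabolic dynamics and, on the real axis, in branching theory. Second, since we are after Taylor coefficients, the comparison has to include derivatives and to be uniform up to the unit circle.

The only hypothesis needed for this is the {\sl doubling condition}
\begin{equation}\label{Eq:D}
\inf_{n\geq1}q_{2n}/q_n>0 .
\end{equation}
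Since $q_{2n}/q_n=\E[1-(1-q_n)^{Z_n}\mid Z_n>0]$, it says exactly that no subsequence of the conditional laws of $q_nZ_n$ collapses to the origin. By \eqref{Eq:qn}, it follows from \eqref{Eq:Slack}. Our main result on semigroup-fication reads as follows.

\begin{theorem}\label{Thm:embed}
Assume \eqref{Eq:D}. There exist $C,\varepsilon>0$ such that:
\begin{enumerate}
\item $1-P_n^*(1,0)\sim q_n$ as $n\to\infty$.
\item For all $n,k,j\geq1$,
\[
\frac jk\,\big|P_n(k,j)-P_n^*(k,j)\big|\leq Cq_nn^{-\varepsilon}.
\]
\item For all $n,k\geq1$,
\[
\sum_{j\geq1}\frac jk\,\big|P_n(k,j)-P_n^*(k,j)\big|\leq Cn^{-\varepsilon}.
\]
\item $|\pi_j/\pi_j^*-1|\leq Cj^{-\varepsilon}$ for all $j\geq1$.
\end{enumerate}
\end{theorem}

Statement (3) can fail without \eqref{Eq:D}, see Remark~\ref{Rem:fail}.

To state the applications, assume \eqref{Eq:Slack} and put $v(j):=j^{\alpha-1}/\ell(1/j)$. For $a\geq0$, let $g_a$ be the continuous probability density on $[0,+\infty)$ with Laplace transform
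\[
\Phi_a(\lambda):=(1+\lambda^\alpha)^{-1-1/\alpha}\exp\big(-a(1+\lambda^{-\alpha})^{-1/\alpha}\big).
\]
Its existence is part of the proof. The density of Slack's limit law is $g_0(y)/y$.

\begin{theorem}\label{Thm:local}
Assume \eqref{Eq:Slack}.
\begin{enumerate}
\item If $n\to\infty$, $k=k(n)\geq1$ and $kq_n\to a\in[0,+\infty)$, then
\[
\sup_{j\geq1}\Big|\frac{j}{kq_n}P_n(k,j)-g_a(jq_n)\Big|\to0 .
\]
\item If $k\geq1$ is fixed, $j\to\infty$ and $jq_n$ stays bounded, then
\[
P_n(k,j)\sim\frac{kq_n}{j}\,g_0(jq_n)\,\frac{\ell(q_n)}{\ell(1/j)} .
\]
\item $\pi_j\sim v(j)/\Gamma(1+\alpha)$ as $j\to\infty$.
\end{enumerate}
\end{theorem}

Thus the local theorem holds whenever the integral theorem does, however irregular the individual probabilities $p_k$ are. The Green function is more sensitive.

\begin{theorem}\label{Thm:Green}
Assume \eqref{Eq:Slack}, and let $j\to\infty$.
\begin{enumerate}
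\item If $k/j\to a\in(0,+\infty]$, then
\[
G(k,j)\sim\frac{1-(1-a)_+^\alpha}{\Gamma(1+\alpha)}\,v(j).
\]
\item The following are equivalent:
\begin{itemize}
\item[a)] $G(k,j)\sim kv(j)/(\Gamma(\alpha)j)$ for one, or equivalently for every, fixed $k\geq1$;
\item[b)] $\sum_{1\leq m\leq j/2}p_{j-m}v(m)=o(v(j)/j)$.
\end{itemize}
\item These conditions hold whenever $\alpha>1/2$. For each $\alpha<1/2$ there is an offspring law for which they fail.
\end{enumerate}
\end{theorem}

For finite variance one has $\alpha=1$, $\ell\to\sigma^2/2$ and $g_0(y)=ye^{-y}$, and we recover \eqref{Eq:KNS}. The threshold $1/2$ is analogous to the one in the strong renewal theorem of Garsia and Lamperti \cite{GL}, for which the sharp condition was found by Caravenna and Doney \cite{CD}. We do not treat the case $\alpha=0$, where \eqref{Eq:D} fails and the integral theorem requires a non-linear normalization \cite{NW}.

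Sections~\ref{Sec:doubling} and~\ref{Sec:field} translate \eqref{Eq:D} into estimates for the vector field $f(z)-z$. In Section~\ref{Sec:Koenigs} we deduce that the Koenigs domain of $(\phi_t)$ is invariant under a whole sector of translations. The comparison between $f_n$ and $\phi_n$, on which everything else depends, is Proposition~\ref{Prop:compare} in Section~\ref{Sec:loc}. The three theorems are proved in Sections~\ref{Sec:embed} and~\ref{Sec:RV}.

\section{Survival probabilities and the doubling condition}\label{Sec:doubling}

From now on we assume \eqref{Eq:D}. The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the offspring law. We write $a\wedge b:=\min\{a,b\}$ and
\[
u(z):=f(z)-z,\qquad \psi(x):=u(1-x),\qquad L(x):=\psi(x)/x\qquad(0<x\leq1).
\]
The function $T(z):=(1-f(z))/(1-z)=\sum_{m\geq0}\PP(\xi>m)z^m$ is a non-constant probability generating function, and $L(x)=1-T(1-x)$. Hence $L$ is strictly increasing and concave, $L(0+)=0$ and $L(1)=p_0\in(0,1)$. In particular,
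\begin{equation}\label{Eq:concave}
\lambda L(x)\leq L(\lambda x)\leq L(x),\qquad 0<\lambda\leq1 .
\end{equation}
So $L$ and $\psi$ take comparable values at comparable arguments, a fact we use without further mention. Note also that $q_0=1$, $q_n\to0$ and
\[
q_{n+1}=q_n-\psi(q_n)=q_n(1-L(q_n)).
\]

\begin{lemma}\label{Lem:scale}
We have $L(q_n)\asymp1/(n+1)$, and there exists $\gamma\in(0,1)$ such that
\begin{equation}\label{Eq:gamma}
L(\lambda x)\lesssim\lambda^\gamma L(x),\qquad 0<\lambda,x\leq1 .
\end{equation}
Moreover, for $0<x\leq1$,
\begin{equation}\label{Eq:sums}
\int_x^1\frac{L(t)^\gamma}{\psi(t)}\,dt\lesssim L(x)^{\gamma-1},\qquad \sum_{n\geq0}\psi(x\wedge q_n)\lesssim x .
\end{equation}
\end{lemma}

\begin{proof}
Since $q_{2n}/q_n\leq\exp(-nL(q_{2n}))$, condition \eqref{Eq:D} gives $L(q_n)\lesssim1/(n+1)$. By \eqref{Eq:concave}, $L(q_{n+1})\geq L(q_n)(1-L(q_n))$. Therefore
\[
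\frac1{L(q_{n+1})}\leq\frac1{L(q_n)}+\frac1{1-p_0},
\]
which gives the opposite bound.

Iterating \eqref{Eq:D}, we find $\beta>1$ such that $q_N/q_n\gtrsim((n+1)/(N+1))^\beta$ for $N\geq n$. Thus $L(q_N)/L(q_n)\lesssim(q_N/q_n)^{1/\beta}$. As $q_{n+1}\asymp q_n$, this is \eqref{Eq:gamma} with $\gamma=1/\beta$.

The integral is estimated by using $L(t)\gtrsim(t/x)^\gamma L(x)$. In the sum, there are $O(1/L(x))$ terms with $q_n>x$, each equal to $\psi(x)$. The other terms are $q_n-q_{n+1}$ and add up to at most $x$.
\end{proof}

\section{The vector field of an offspring law}\label{Sec:field}

For $z\in\overline\D$ we put
\[
x=x(z):=|1-z|/2 .
\]
Every probability generating function $F$ of mean one satisfies
\begin{equation}\label{Eq:contract}
x(F(z))\leq x(z)\wedge(1-F(0)).
\end{equation}
Since $p_0>0$ and $\gcd\{k:p_k>0\}=1$, we have $|f|<1$ on $\overline\D\setminus\{1\}$. Hence $T$ is continuous and has no zeros on $\overline\D$, so that
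\begin{equation}\label{Eq:step}
x(f(z))\asymp x(z).
\end{equation}

\begin{lemma}\label{Lem:field}
Write $u(z)=(1-z)^2B(z)$. Then
\begin{enumerate}
\item $|u(z)|\asymp\psi(x)$ on $\overline\D\setminus\{1\}$,
\item $|f'(z)-f'(w)|\lesssim L(|z-w|/2)$ for distinct $z,w\in\overline\D$,
\item $\Re B\gtrsim|B|$ on $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\geq2$ let
\[
e_N(z):=z^N-1-N(z-1)=(1-z)^2F_N(z),\qquad F_N(z)=\sum_{l=0}^{N-2}(N-1-l)z^l .
\]
By criticality, $u=\sum_{N\geq2}p_Ne_N$. With $M=N-1$,
\[
\Re F_N(e^{i\theta})=\frac M2+\frac{\sin^2(M\theta/2)}{2\sin^2(\theta/2)},\qquad
\Im F_N(e^{i\theta})=\frac{M\sin\theta-\sin M\theta}{4\sin^2(\theta/2)} .
\]
By the minimum principle, $\Re F_N\geq1/2$ on $\overline\D$ and $\Im F_N\geq0$ on its upper half. So for each $z$ all the numbers $F_N(z)$ lie in one quadrant, and $|u|\asymp\sum p_N|e_N|$.

We claim that $|e_N(z)|\asymp(Nx)^2\wedge Nx$. The upper bound is clear. If $Nx\leq1/4$, then $\Re z^l\geq1/2$ for $l\leq N$, whence
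\begin{equation}\label{Eq:ReF}
\Re F_N(z)\geq N^2/8 .
\end{equation}
If $Nx\geq2$, then $|e_N(z)|\geq2Nx-2\geq Nx$. In the remaining range, let $l_0:=\max\{1,\lfloor1/(4x)\rfloor\}<N$. We have $|1-z^l|\geq lx$ for $l\leq l_0$. Since $e_N=(1-z)\sum_{l<N}(1-z^l)$ and $2\Re(1-w)\geq|1-w|^2$ on $\overline\D$,
\[
|e_N(z)|\geq x\sum_{l\leq l_0}|1-z^l|^2\gtrsim(xl_0)^3\gtrsim1 .
\]
This proves the claim.

Hence $|u(z)|\asymp x\Lambda(x)$, where
\[
\Lambda(x):=\sum_{N\geq2}Np_N\,(Nx\wedge1).
\]
Taking $z$ real we see that $\Lambda\asymp L$, and (1) follows. So does (2), because $|f'(z)-f'(w)|\leq2\Lambda(|z-w|/2)$.

By \eqref{Eq:gamma}, there is $\lambda\in(0,1)$ such that $\Lambda(y)\leq\Lambda(y/\lambda)/2$ for $y\leq\lambda$. For such $y$,
\[
\Lambda(y)\leq\Lambda(y/\lambda)-\Lambda(y)\leq\frac y\lambda\sum_{2\leq N<1/y}N^2p_N .
\]
If $4x\leq\lambda$, take $y=4x$. Then \eqref{Eq:ReF} gives $\Re B(z)\gtrsim\Lambda(x)/x\asymp|B(z)|$. If $4x>\lambda$, then $|B(z)|\lesssim1$ and $\Re B(z)\geq\PP(\xi\geq2)/2$. This proves (3).
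\end{proof}

\section{The semigroup and its Koenigs domain}\label{Sec:Koenigs}

The maps $\phi_t$ are probability generating functions of mean one. They solve $\partial_t\phi_t=u\circ\phi_t$ with $\phi_0(z)=z$ (see \cite[Chapter III]{AN}). Consequently,
\begin{equation}\label{Eq:flow}
h\circ\phi_t=h+t,\qquad \phi_t'=\frac{u\circ\phi_t}{u}.
\end{equation}
Let $\Omega^*:=h(\D)$ be the Koenigs domain. By \eqref{Eq:flow} it is starlike at infinity in the direction of the positive real axis. The doubling condition gives more: trajectories move away from $\partial\Omega^*$ at linear speed.

\begin{lemma}\label{Lem:sector}
The function $h$ is univalent. There exists $\kappa>0$ such that, for all $w\in\Omega^*$ and $t>0$, the disc of center $w+t$ and radius $\kappa t$ lies in $\Omega^*$.
\end{lemma}

\begin{proof}
In the variable $(1+z)/(1-z)$, which ranges over a half-plane, $h$ has derivative $1/(2B)$. This has positive real part, so $h$ is univalent.

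By Lemma~\ref{Lem:field}(3), there is $\beta_0\in(0,\pi/2)$ such that $\Re(e^{i\beta}B)>0$ for $|\beta|\leq\beta_0$. By the theorem of Berkson and Porta \cite{BP}, a vector field $(1-z)^2p(z)$, with $p$ holomorphic and $\Re p\geq0$, is complete in $\D$ for positive time. Along the trajectories of $e^{i\beta}u$ the function $h$ has constant velocity $e^{i\beta}$. Hence $\Omega^*+te^{i\beta}\subset\Omega^*$ for $t\geq0$ and $|\beta|\leq\beta_0$, and we can take $\kappa=\sin\beta_0$.
\end{proof}

The next lemma plays the role of the localization results of \cite{BR}.

\begin{lemma}\label{Lem:local}
Let $z\in\D$, $t>0$ and $\zeta:=\phi_t(z)$. Then $1-|\zeta|\gtrsim t|u(\zeta)|$. If $w\in\D$ and $|h(w)-h(\zeta)|\leq\delta t$ with $\delta\leq\kappa/2$, then
\[
|w-\zeta|\lesssim\delta t|u(\zeta)|,\qquad \Big|\frac{u(w)}{u(\zeta)}-1\Big|\lesssim\delta .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:sector}, $h^{-1}$ maps the disc of center $h(\zeta)$ and radius $\kappa t$ univalently into $\D$. Its derivative is $u\circ h^{-1}$. The Schwarz--Pick lemma gives $\kappa t|u(\zeta)|\leq1-|\zeta|^2$. The other two estimates follow from Koebe's distortion theorem.
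\end{proof}

\section{Localization of the orbits}\label{Sec:loc}

For $z\in\D$ we write $z_n:=f_n(z)$ and $x_n:=x(z_n)$. By \eqref{Eq:contract} and Lemma~\ref{Lem:scale},
\begin{equation}\label{Eq:orbit}
x_n\leq x\wedge q_n,\qquad L(x_n)\lesssim L(x)\wedge\frac1{n+1}.
\end{equation}

\begin{lemma}\label{Lem:Abel}
For all $z\in\D$ and $n\geq0$,
\begin{gather}
|h(z_n)-h(z)-n|\lesssim nL(x)\wedge\log(n+1),\label{Eq:Abel}\\
f_n'(z)=\frac{u(z_n)}{u(z)}\big(1+O(L(x)^\gamma)\big).\label{Eq:product}
\end{gather}
\end{lemma}

\begin{proof}
On the segment from $z$ to $f(z)=z+u(z)$ we have $|u'|=|f'-1|\lesssim L(x)$, by Lemma~\ref{Lem:field}(2). Hence
\begin{equation}\label{Eq:slow}
u(z+su(z))=u(z)\big(1+O(L(x))\big),\qquad0\leq s\leq1 .
\end{equation}
For small $x$ it follows that
\[
h(f(z))-h(z)=\int_0^1\frac{u(z)}{u(z+su(z))}\,ds=1+O(L(x)).
\]
The same estimate holds when $x$ is bounded below, because then $h(z)$ and $h(f(z))$ are bounded, by Lemma~\ref{Lem:field}(1) and \eqref{Eq:step}. Summing along the orbit and using \eqref{Eq:orbit}, we obtain \eqref{Eq:Abel}.

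Next, consider the difference quotients
\[
b_\nu:=\frac{u(z_{\nu+1})}{u(z_\nu)}=\frac{f(z_{\nu+1})-f(z_\nu)}{z_{\nu+1}-z_\nu}=\int_0^1f'(z_\nu+su(z_\nu))\,ds .
\]
By Lemma~\ref{Lem:field}(1) and \eqref{Eq:step}, $|b_\nu|\asymp1$. By Lemma~\ref{Lem:field} and \eqref{Eq:gamma},
\[
\Big|\frac{f'(z_\nu)}{b_\nu}-1\Big|\lesssim L\big(x_\nu L(x_\nu)\big)\lesssim L(x_\nu)^{1+\gamma}.
\]
By \eqref{Eq:orbit}, the sum of these errors over all $\nu\geq0$ is $O(L(x)^\gamma)$. Since
\[
f_n'(z)=\frac{u(z_n)}{u(z)}\prod_{\nu<n}\frac{f'(z_\nu)}{b_\nu},
\]
\eqref{Eq:product} follows.
\end{proof}

\begin{lemma}\label{Lem:size}
We have $1-\phi_n(0)\sim q_n$. Moreover, $x(\phi_n(z))\asymp x\wedge q_n$ for all $z\in\D$ and $n\geq1$.
\end{lemma}

\begin{proof}
For large $n$, by \eqref{Eq:Abel}, Lemma~\ref{Lem:local} applies to $\zeta=\phi_n(0)$ and $w=f_n(0)$ with $\delta=O(n^{-1}\log n)$. It gives $|w-\zeta|\lesssim\delta(1-\zeta)$, which is the first assertion. The upper bound in the second one now follows from \eqref{Eq:contract}.

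The function $y(t):=x(\phi_t(z))$ is non-increasing, and $|y'|\lesssim\psi(y)$. If $y(n)<x/2$, then $y$ decreases from $2y(n)$ to $y(n)$ in time at most $n$, so $y(n)\lesssim n\psi(y(n))$. Thus $L(y(n))\gtrsim1/n\gtrsim L(q_n)$, and \eqref{Eq:gamma} gives $y(n)\gtrsim q_n$.
\end{proof}

We can now compare the iterates with the semigroup on the whole disc.

\begin{proposition}\label{Prop:compare}
Let $n\geq1$, $z\in\overline\D\setminus\{1\}$ and $\Psi_n:=\psi(x\wedge q_n)$. Then
\begin{enumerate}
\item $|f_n'(z)|+|\phi_n'(z)|\lesssim\Psi_n/\psi(x)$,
\item $1-|f_n(z)|\gtrsim n\Psi_n$ and $1-|\phi_n(z)|\gtrsim n\Psi_n$,
\item $|f_n(z)-\phi_n(z)|\lesssim L(x)\,n\Psi_n$,
\item $|f_n'(z)-\phi_n'(z)|\lesssim L(x)^\gamma\,\Psi_n/\psi(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By continuity we may assume $z\in\D$. Let $\zeta:=\phi_n(z)$. Lemmas~\ref{Lem:field} and~\ref{Lem:size} give $|u(\zeta)|\asymp\Psi_n$. Hence the statements about $\phi_n$ in (1) and (2) follow from \eqref{Eq:flow} and Lemma~\ref{Lem:local}. The bound for $f_n'$ in (1) follows from \eqref{Eq:orbit} and \eqref{Eq:product}.

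Let $\delta:=|h(z_n)-h(\zeta)|/n$. By \eqref{Eq:Abel}, $\delta\lesssim L(x)$. Moreover, given $\delta_0>0$, there are $\eta>0$ and $n_0$ such that $\delta\leq\delta_0$ whenever $x\leq\eta$ or $n\geq n_0$. We fix $\delta_0\leq\kappa/2$ so small that Lemma~\ref{Lem:local} yields $|z_n-\zeta|\leq(1-|\zeta|)/2$ for $\delta\leq\delta_0$. In this range the lemma gives (2), (3) and $u(z_n)/u(\zeta)=1+O(L(x))$. Together with \eqref{Eq:flow} and \eqref{Eq:product}, the last relation gives (4).

If $x>\eta$ and $n<n_0$, all the right-hand sides are comparable to $1$. Then (3) and (4) are trivial, and (2) holds because $f_n(z)$ lies in a fixed compact subset of $\D$.
\end{proof}

For the Green function we need one more derivative. If the variance is infinite, $f_n''$ can be unbounded near every point of $\partial\D$. This is due only to the first factor in $f_{n+1}'=f'\cdot(f_n'\circ f)$.

\begin{proposition}\label{Prop:second}
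For all $z\in\D$ and $n\geq1$,
\[
|(f_n'\circ f)'(z)|\lesssim\frac{\Psi_n}{x\psi(x)} .
\]
\end{proposition}

\begin{proof}
If $x$ is bounded below, $f(z)$ lies in a fixed compact subset of $\D$. The claim then follows from Proposition~\ref{Prop:compare}(1) and Cauchy's estimate. So let $x$ be so small that $|f'(z_\nu)|\geq1/2$ for all $\nu$. By \eqref{Eq:step}, $|f_n'(f(z))|\lesssim\Psi_n/\psi(x)$. It remains to show that the logarithmic derivative
\[
S:=\sum_{\nu=1}^n\frac{f''(z_\nu)f_\nu'(z)}{f'(z_\nu)}
\]
of $f_n'\circ f$ is $O(1/x)$.

By Proposition~\ref{Prop:compare}(2), $1-|z_\nu|\geq y_\nu:=c\nu\Psi_\nu$ for some $c\in(0,1)$. Since $f''$ has non-negative coefficients,
\[
|f''(z_\nu)|\leq f''(1-y_\nu)\leq\frac{1-f'(1-y_\nu)}{y_\nu}\lesssim\frac{L(y_\nu)}{y_\nu}.
\]
With Proposition~\ref{Prop:compare}(1), this gives $\psi(x)|S|\lesssim\sum_{\nu\geq1}L(y_\nu)/\nu$.

For $\nu\leq1/L(x)$ we use $y_\nu\leq\nu L(x)x$ and \eqref{Eq:gamma}, and get $L(y_\nu)\lesssim(\nu L(x))^\gamma L(x)$. For larger $\nu$ we use $y_\nu\lesssim q_\nu$, and get $L(y_\nu)\lesssim1/\nu$. Each of the two ranges contributes $O(L(x))$ to the sum. Hence $|S|\lesssim L(x)/\psi(x)=1/x$.
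\end{proof}

\section{Asymptotic embedding and the proof of Theorem~\ref{Thm:embed}}\label{Sec:embed}

\begin{proof}[Proof of Theorem~\ref{Thm:embed}]
Statement (1) is contained in Lemma~\ref{Lem:size}.

(2) The functions $A:=f_n^{k-1}f_n'$ and $A^*:=\phi_n^{k-1}\phi_n'$ are probability generating functions. Their coefficients of $z^{j-1}$ are $\frac jkP_n(k,j)$ and $\frac jkP_n^*(k,j)$. Define $b\in(0,q_n]$ by
\[
\psi(b)=\psi(q_n)\wedge\frac1{kn}.
\]
Since $n\Psi_n\lesssim1$, Proposition~\ref{Prop:compare} gives, on $\partial\D\setminus\{1\}$,
\[
|A-A^*|\lesssim L(x)^\gamma(1+kn\Psi_n)e^{-ckn\Psi_n}\frac{\Psi_n}{\psi(x)}
\lesssim L(x)^\gamma\frac{\psi(x\wedge b)}{\psi(x)} .
\]
We integrate over the circle, using $x(e^{i\theta})\asymp|\theta|$ and \eqref{Eq:sums}. This yields
\begin{equation}\label{Eq:sup}
\frac jk\big|P_n(k,j)-P_n^*(k,j)\big|\lesssim bL(b)^\gamma\lesssim bn^{-\gamma},
\end{equation}
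and (2) follows.

(3) Let $\mu$ be the probability measure with weights $\frac jkP_n(k,j)$. The characteristic function of $j-k$ under $\mu$ is $\chi(\theta)=(f_n(z)/z)^{k-1}f_n'(z)$, where $z=e^{i\theta}$. Let $R\geq1$ and $0<|\theta|\leq b/R$. By Lemma~\ref{Lem:field} and \eqref{Eq:gamma},
\[
|1-\chi(\theta)|\leq k\sum_{\nu<n}|u(z_\nu)|+\sum_{\nu<n}|1-f'(z_\nu)|\lesssim kn\psi(x)+nL(x)\lesssim R^{-\gamma}.
\]
By the truncation inequality for characteristic functions,
\[
\mu\{j:|j-k|\geq2R/b\}\leq2\sup_{|\theta|\leq b/R}|1-\chi(\theta)|\lesssim R^{-\gamma}.
\]
Both size-biased laws have total mass one, so the sum in (3) is twice the sum of the positive differences. By \eqref{Eq:sup}, it is $O(Rn^{-\gamma}+R^{-\gamma})$. Now take $R=n^{\gamma/2}$.

(4) Fix $z\in\D$. Lemma~\ref{Lem:local}, with $\zeta=\phi_n(0)$ and $w=\phi_n(z)$, and Lemma~\ref{Lem:size} show that $u(\phi_n(z))\sim\psi(q_n)$. Hence $\phi_n'(z)/\psi(q_n)\to h'(z)$. The functions $f_n'/\psi(q_n)$ are locally uniformly bounded, so they converge to $\sum j\pi_jz^{j-1}$. By Proposition~\ref{Prop:compare}(4),
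\[
\Big|\sum_{j\geq1}j(\pi_j-\pi_j^*)z^{j-1}\Big|\lesssim\frac{L(x)^\gamma}{\psi(x)} .
\]
Cauchy's formula on $|z|=e^{-1/j}$ and \eqref{Eq:sums} give $j|\pi_j-\pi_j^*|\lesssim L(1/j)^{\gamma-1}$.

On the other hand, $h'(z)=(1-z)^{-1}\sum r_mz^m$, where $\sum r_mz^m:=1/(1-T(z))$. Thus
\begin{equation}\label{Eq:renewal}
j\pi_j^*=r_0+\dots+r_{j-1}.
\end{equation}
The sequence $(r_m)$ is a renewal measure. By the Markov property, its mass on any $j$ consecutive integers is at most $r_0+\dots+r_{j-1}$. Therefore
\[
\frac1{L(1/j)}=\sum_{m\geq0}r_m(1-1/j)^m\lesssim j\pi_j^* .
\]
We conclude that $|\pi_j/\pi_j^*-1|\lesssim L(1/j)^\gamma\lesssim j^{-\gamma^2}$.
\end{proof}

\begin{remark}\label{Rem:fail}
Criticality alone does not imply that the sum in (3) tends to zero uniformly in $k$. Let $p_{N_l}:=2^{-l}/N_l$, where $N_1=2<N_2=3<N_3<\cdots$, and put the remaining mass at $0$. Suppose that $N_1,\dots,N_l$ have been chosen, and let $n:=2^l$. Suppress all litters of size greater than $N_l$. The resulting offspring law has mean $1-1/n$ and does not depend on the later choices. For this law, as the initial population $k$ tends to infinity, $Z_n/k\to(1-1/n)^n$ and $X_n/k\to e^{-1}$ in probability. These two limits are different. Fix a large $k$. The probability that a litter is suppressed up to time $n$ is at most $kn/N_{l+1}$ in either process. So, if $N_{l+1}$ is large enough, the sum in (3) exceeds $1/4$ for these $n$ and $k$.
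\end{remark}

\section{Regular variation and the proofs of Theorem~\ref{Thm:local} and Theorem~\ref{Thm:Green}}\label{Sec:RV}

In this section we assume \eqref{Eq:Slack}. Then $L(x)=x^\alpha\ell(x)$ and $v(j)=1/(jL(1/j))$. For the standard facts on regular variation we refer to \cite{BGT}. We write $[z^m]A$ for the coefficient of $z^m$ in $A$.

\begin{lemma}\label{Lem:coeff}
Let $j\to\infty$ along a sequence. Let $A_j$ be power series with non-negative coefficients such that $\psi(x)|A_j(z)|$ is bounded, uniformly in $j$ and $z\in\D$. Suppose that $\psi(1/j)A_j(e^{-\lambda/j})\to\Phi(\lambda)$ for all $\lambda>0$, where $\Phi$ is holomorphic in $\{\Re\lambda>0\}$. Then
\[
L(1/j)\,[z^{j-1}]A_j\to\frac1{2\pi}\int_\R\Phi(1+it)e^{1+it}\,dt .
\]
\end{lemma}

\begin{proof}
Since the coefficients are non-negative, Vitali's theorem extends the convergence to $\Re\lambda>0$. With $\lambda=1+it$, Cauchy's formula reads
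\[
L(1/j)\,[z^{j-1}]A_j=\frac1{2\pi}\int_{-\pi j}^{\pi j}\psi(1/j)A_j(e^{-\lambda/j})e^{\lambda(j-1)/j}\,dt .
\]
Here $x(e^{-\lambda/j})\asymp|\lambda|/j$. By \eqref{Eq:gamma}, the integrand is dominated by a multiple of $|\lambda|^{-1-\gamma}$.
\end{proof}

The limit is the inverse Laplace transform of $\Phi$ at the point $1$. For $\Phi(\lambda)=e^{-a\lambda}\lambda^{-1-\alpha}$, with $a\geq0$, it equals $(1-a)_+^\alpha/\Gamma(1+\alpha)$.

\begin{proof}[Proof of Theorem~\ref{Thm:local}]
We first compute on the real axis for the semigroup. Let $n\to\infty$ and $J\to+\infty$ with $Jq_n\to y\in[0,+\infty)$. Fix $\lambda>0$ and put $z:=e^{-\lambda/J}$. By Karamata's theorem, $h(1-s)\sim1/(\alpha L(s))$ as $s\to0$. Hence \eqref{Eq:qn} and \eqref{Eq:flow} give
\[
\frac{L(q_n)}{L(1-\phi_n(z))}\sim\frac{h(z)+n}{n}\to1+(y/\lambda)^\alpha .
\]
By regular variation and the formula for $\phi_n'$ in \eqref{Eq:flow}, the limits
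\begin{equation}\label{Eq:limits}
\begin{aligned}
\frac{1-f_n(z)}{q_n}&\to\big(1+(y/\lambda)^\alpha\big)^{-1/\alpha},\\
\frac{\psi(1/J)}{\psi(q_n)}f_n'(z)&\to(\lambda^\alpha+y^\alpha)^{-1-1/\alpha}
\end{aligned}
\end{equation}
hold with $\phi_n$ in place of $f_n$. By Proposition~\ref{Prop:compare}(3) and (4), they hold for $f_n$ as well.

(1) Let $A:=f_n^{k-1}f_n'$. Taking $J=1/q_n$ in \eqref{Eq:limits}, we get $A(e^{-\lambda q_n})\to\Phi_a(\lambda)$, and $\Phi_a(0+)=1$. By the continuity theorem for Laplace transforms, the corresponding laws converge weakly. Hence the characteristic functions $A(e^{i\theta q_n})$ converge pointwise. By Proposition~\ref{Prop:compare}(1) and \eqref{Eq:gamma},
\[
|A(e^{i\theta q_n})|\lesssim1\wedge|\theta|^{-1-\gamma},\qquad|\theta|\leq\pi/q_n .
\]
So these functions, extended by zero, converge in $L^1(\R)$. By Fourier inversion, the limit law has a uniformly continuous density $g_a$, and $q_n^{-1}[z^{j-1}]A-g_a((j-1)q_n)\to0$ uniformly in $j$. This proves (1).

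(2) Passing to subsequences, we may assume that $jq_n\to y\in[0,+\infty)$. By Proposition~\ref{Prop:compare}(1) and \eqref{Eq:limits} with $J=j$, Lemma~\ref{Lem:coeff} applies to $f_n^{k-1}f_n'/\psi(q_n)$. It gives
\[
\frac{jL(1/j)}{k\psi(q_n)}P_n(k,j)\to I(y):=\frac1{2\pi}\int_\R\frac{e^{1+it}\,dt}{\big((1+it)^\alpha+y^\alpha\big)^{1+1/\alpha}} .
\]
The function $I$ is continuous on $[0,+\infty)$. We have $I(0)=1/\Gamma(1+\alpha)$, and $I(y)=y^{-\alpha}g_0(y)$ for $y>0$.

Moreover, $g_0$ is the density of $Y^{1/\alpha}S$, where $Y$ and $S$ are independent, $Y$ has the gamma law of shape $1+1/\alpha$, and $\E e^{-\lambda S}=e^{-\lambda^\alpha}$. Conditioning on $S$ shows that $g_0$ is locally bounded away from zero on $(0,+\infty)$. Thus $I(y)>0$, and
\[
P_n(k,j)\sim\frac{k\psi(q_n)}{jL(1/j)}\,I(jq_n)=\frac{kq_n}{j}\,g_0(jq_n)\,\frac{\ell(q_n)}{\ell(1/j)} .
\]

(3) Since $\sum r_m(1-s)^m=1/L(s)$, Karamata's Tauberian theorem and \eqref{Eq:renewal} give $\pi_j^*\sim v(j)/\Gamma(1+\alpha)$. Now apply Theorem~\ref{Thm:embed}(4).
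\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Green}]
(1) Let
\[
A(z):=\sum_{j\geq1}jG(k,j)z^{j-1}=\sum_{n\geq1}kz_n^{k-1}f_n'(z).
\]
We apply Proposition~\ref{Prop:compare}(1) and (2), and separate the terms with $q_n>x$ from the others. Since $n\psi(q_n)\asymp q_n$,
\[
\psi(x)|A(z)|\lesssim\sum_{n\geq1}k\psi(x)e^{-ckn\psi(x)}+\sum_{n\geq1}k(q_n-q_{n+1})e^{-ckq_n}\lesssim1,
\]
uniformly in $k$.

Now let $z\to1$ on the real axis. The sequence $z_n$ increases to $1$ with increments $u(z_n)$. By \eqref{Eq:slow}, consecutive increments have ratio $1+o(1)$, uniformly in $n$. Comparing with the upper and lower Riemann sums of $\int_z^1ks^{k-1}ds$, and using \eqref{Eq:product}, we obtain
\[
u(z)A(z)\sim\sum_{n\geq1}kz_n^{k-1}u(z_n)\sim1-z^k,
\]
uniformly in $k$. So Lemma~\ref{Lem:coeff} applies with $\Phi(\lambda)=(1-e^{-a\lambda})\lambda^{-1-\alpha}$, where $e^{-\infty}:=0$. This proves (1).

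(2) Fix $k$, on which the constants may now depend, and let
\[
W(z)=\sum_{m\geq0}w_mz^m:=\sum_{n\geq0}f_{n+1}(z)^{k-1}f_n'(f(z)).
\]
Then $w_m\geq0$ and $A=kf'W$. In other words,
\begin{equation}\label{Eq:conv}
\frac jkG(k,j)=\sum_{l=1}^jlp_lw_{j-l}.
\end{equation}
By Propositions~\ref{Prop:compare}(1) and~\ref{Prop:second}, together with \eqref{Eq:step} and \eqref{Eq:sums},
\[
|W'(z)|\lesssim\sum_{n\geq0}\frac{\psi(x\wedge q_n)}{x\psi(x)}\lesssim\frac1{\psi(x)} .
\]
As $z\to1$ on the real axis, \eqref{Eq:product} gives
\[
W(z)\sim\sum_{n\geq1}\frac{u(z_n)}{u(z_1)}=\frac{1-z_1}{u(z_1)}\sim\frac1{L(1-z)} .
\]
By the monotone density theorem, $W'(z)\sim\alpha/\psi(1-z)$. Hence Lemma~\ref{Lem:coeff} applies to $W'$ with $\Phi(\lambda)=\alpha\lambda^{-1-\alpha}$, and yields
\[
w_m\sim v(m)/\Gamma(\alpha).
\]

Since $v$ is regularly varying and $\sum lp_l=1$, dominated convergence shows that the terms with $l<j/2$ in \eqref{Eq:conv} add up to $(1+o(1))v(j)/\Gamma(\alpha)$. Therefore a) holds for this $k$ if and only if
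\begin{equation}\label{Eq:cond}
\sum_{0\leq m\leq j/2}p_{j-m}w_m=o(v(j)/j).
\end{equation}
Choose $m_0\geq1$ such that $w_m\asymp v(m)$ for $m\geq m_0$. Looking at the term $m=m_0$, we see that each of b) and \eqref{Eq:cond} implies $p_j=o(v(j)/j)$. The terms with $m<m_0$ are then negligible in both sums. So b) and \eqref{Eq:cond} are equivalent.

(3) By \eqref{Eq:concave}, $v$ is bounded. Since $\Lambda\asymp L$, the sum in b) is at most a constant times $\PP(\xi\geq j/2)\lesssim L(1/j)/j$. This is $o(v(j)/j)$ as soon as $jL(1/j)^2\to0$, and in particular when $\alpha>1/2$.

If $\alpha<1/2$, choose $\beta\in(\alpha,1-\alpha)$. Consider the critical law which gives mass $c2^{-l(1+\beta)}$ to $2^l$ for $l\geq1$, and the remaining mass to $0$. Its generating function is $s+O((1-s)^{1+\beta})$. So its average with any law satisfying \eqref{Eq:Slack} again satisfies \eqref{Eq:Slack}, with the same $\alpha$. For this average and $j=2^l$, we have $G(1,j)\geq p_j\gtrsim j^{-1-\beta}$, while $v(j)/j=j^{\alpha-2+o(1)}$. Thus a) fails.
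\end{proof}

\end{document}
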